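\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\operatorname{Gr}}

\title[Quasi-smooth weighted hypersurfaces]{Quasi-smooth weighted hypersurfaces that are not stably rational}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E08; Secondary 14J45.}

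\begin{document}

\begin{abstract}
We extend Okada's theorem on smooth weighted hypersurfaces to quasi-smooth ones with a weight equal to $1$.
In dimension $n$ and degree $d$, we raise his bound on the index from at most $d/2$ to $(n/4 - O(\log n))d$, and to the asymptotically optimal $(n/3 - O(\log n))d$ if the weights divide $d$.
\end{abstract}

\maketitle

\section{Introduction}

Okada \cite[Theorem 1.1]{Okada} showed that a very general smooth well formed complex weighted hypersurface $X = X_d \subset \mbP(a_0,\dots,a_{n+1})$ of dimension $n \ge 3$ is not stably rational if its index
\[
I_X = a_0 + \cdots + a_{n+1} - d
\]
is at most the largest weight.
This bound never exceeds $d/2$.
In this article we allow $X$ to be singular, and we obtain a bound which grows like $nd$.

Much has been learned about the smooth case since then.
Schreieder proved logarithmic degree bounds for hypersurfaces \cite{Sch1} and cyclic covers \cite{Sch2}, which were refined in \cite{NO,Moe}.
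Hotchkiss \cite{Hot} and B\"ohning, Graf von Bothmer, Pirutka and Zhang \cite{BBPZ} settled very general hypersurfaces in $\mbP^{n+1}$ of degree at least $5$ and of degree $4$, respectively.
Cubic threefolds are treated in \cite{EGS}.
For singular weighted hypersurfaces, the closest result is Okada's theorem \cite{Okorb} on terminal quasi-smooth Fano threefolds.

Throughout the paper, $X = X_d \subset \mbP_{\mbC}(a_0,\dots,a_{n+1})$ is a very general weighted hypersurface, and we assume that
\begin{equation} \label{eq:standing}
\text{$X$ is quasi-smooth}, \qquad n \ge 3, \qquad 1 = a_0 \le a_1 \le \cdots \le a_{n+1}.
\end{equation}
If $d \le a_n + a_{n+1}$, then $X$ is rational (Lemma \ref{lem:rational}).
Our main results are converses to this.
Recall that stably rational varieties are retract rational.
We set
\[
g = \lceil \log_2 n \rceil, \qquad
l = |\{\, i \mid a_i \le d/4 \,\}|, \qquad
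q = |\{\, i \mid a_i > d/3 \,\}|.
\]

\begin{Thm} \label{thm1}
Suppose that $d > a_n + a_{n+1}$ and
\[
I_X \le a_{n+1}.
\]
If $n = 3$, suppose also that $d \ge a_1 + 3a_2$.
Then $X$ is not retract rational.
\end{Thm}

\begin{Thm} \label{thm2}
Suppose that $d > a_n + a_{n+1}$ and that one of the following holds.
\begin{enumerate}
\item $I_X \le (n/4 - 2g - 13)\,d$.
\item $I_X \le (n/3 - 2g - 13)\,d$, and every $a_i$ divides $d$.
\end{enumerate}
Then $X$ is not retract rational.
\end{Thm}

\begin{Thm} \label{thm3}
Suppose that $d > a_n + a_{n+1}$ and
\[
l - q \ge 4g + 25.
\]
Then $X$ is not retract rational.
\end{Thm}

A smooth well formed Fano weighted hypersurface of dimension at least $3$ which is not a linear cone has $a_0 = a_1 = a_2 = 1$ and, unless it is a quadric, $d > a_n + a_{n+1}$ (see \cite[Section 3.4]{Okada}).
Hence Theorem \ref{thm1} contains all Fano cases of Okada's theorem.
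The coefficient $1/3$ in Theorem \ref{thm2}.(2) is the largest that could be meaningful, since $I_X \ge nd/3$ forces $X$ to be rational (Remark \ref{rem:sharp}).
Theorem \ref{thm3} applies for instance to $X_{12} \subset \mbP(1,3,\dots,3,4,\dots,4,6)$ as soon as the weight $3$ occurs $4g+25$ times.
Thus the affine equation may be cubic in all but logarithmically many variables.

\begin{Cor} \label{cor1}
A very general quasi-smooth well formed Fano weighted hypersurface of index one and dimension at least $3$ with $|-K_X| \ne \emptyset$ is not stably rational.
\end{Cor}

\begin{Cor} \label{cor2}
If $X$ satisfies \eqref{eq:standing} and $0 < I_X \le 3n/4 - 6g - 39$, then $X$ is not stably rational.
\end{Cor}

The assumption $a_0 = 1$ cannot simply be dropped.
The quasi-smooth Fano fourfold $X_{35} \subset \mbP(5,5,5,7,7,7)$ has index one and projects birationally onto $\mbP^2 \times \mbP^2$; see Esser \cite{Esser} for constructions of this kind.

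We do not obtain a complete classification.
Theorem \ref{thm2} concerns Fano varieties only when $n$ is large, and it leaves out the indices between its bounds and $nd/3$.
This range contains the cubic hypersurfaces.
Also, our proofs of Theorems \ref{thm2} and \ref{thm3} do not rule out a decomposition of the diagonal.

The paper is organized as follows.
Section \ref{sec:prelim} sets up an obstruction based on specialization of $R$-equivalence.
As in \cite{LZ}, only an affine part of the special fiber is used.
Section \ref{sec:qsm} extracts inequalities from quasi-smoothness.
In Section \ref{sec:pf1} we prove Theorem \ref{thm1}, using the example of Hassett, Pirutka and Tschinkel \cite{HPT} and a variant of the quadric bundles of \cite{Sch1}.
In Section \ref{sec:pf3} we degenerate $X$ to an affine quadric bundle and prove Theorem \ref{thm3}.
The device used there of rescaling the normal coordinates of a toric variety at different speeds appears in \cite{BBPZ}.
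We combine it with a non-uniruled base, a Noether--Lefschetz argument which accommodates a variable of weight $d/2$, and a chain of cubic relations which accommodates variables of weight $d/3$.
Theorem \ref{thm2} and the corollaries are proved in Sections \ref{sec:pf2} and \ref{sec:pfcor}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Specialization of $R$-equivalence}

\begin{Def}
Let $U$ be a complex quasi-projective variety and $L \supset \mbC$ a field.
A non-empty proper subset $\Omega \subset U(L)$ is a {\it trap} if the following holds.
Whenever a rational map $\mbP^1_L \dashrightarrow U_L$ is defined at some $L$-point and sends it into $\Omega$, it is defined at all $L$-points and sends them into $\Omega$.
\end{Def}

The following is a form of the specialization of $R$-equivalence, due to Koll\'ar and Madore (see \cite{Kollar}).

\begin{Prop} \label{prop:sp}
Let $\mcU$ be a smooth quasi-projective scheme over $\mbC[[\eps]]$ with geometrically integral generic fiber.
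If the special fiber $U$ has a trap, then the geometric generic fiber is not retract rational.
\end{Prop}

\begin{proof}
Assume the contrary.
After replacing $\eps$ by a root, the generic fiber is retract rational over $\mbC((\eps))$.
It then has a dense open subset $W$ which is a retract of an open subset of an affine space.
So any two points of $W$ over an extension field are the images of $0$ and $1$ under a rational map from $\mbP^1$.

Let $\Omega \subset U(L)$ be a trap, and take $u \in \Omega$ and $u' \in U(L) \setminus \Omega$.
Set $\mcO = L[[\eps]]$.
In \'etale coordinates, the lifts of $u$ to $\mcU(\mcO)$ correspond to arbitrary tuples of elements of $\eps \mcO$, so they are Zariski dense in the generic fiber.
The same holds for $u'$.
We choose lifts whose generic points lie in $W$ and join them by a rational curve.
This gives a rational map from $\mbP^1_{\mcO}$ to a projective closure $\overline{\mcU}$ of $\mcU_{\mcO}$.
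By blowing up closed points of the special fiber we resolve it to a morphism $S \to \overline{\mcU}$.
The sections $0$ and $1$ give $L$-points of the special fiber $S_0$ which map to $u$ and $u'$.

Any two $L$-points of $S_0$ are joined by a chain of morphisms $\mbP^1_L \to S_0$, linked at images of $L$-points.
This follows by induction on the number of blowups.
Indeed, morphisms from $\mbP^1_L$ lift to a blowup, and an exceptional curve either is $\mbP^1_L$ or has no $L$-point.
Applying the definition of a trap along such a chain, we get $u' \in \Omega$, a contradiction.
\end{proof}

\subsection{Quadratic forms and traps}

We use the following facts from \cite{Lam}, for fields $L \supset \mbC$.
\begin{itemize}
\item An isotropic Pfister form is hyperbolic.
\item (Springer) If $P_1$ and $P_2$ are anisotropic over $L$, then $P_1 \perp tP_2$ is anisotropic over $L((t))$.
In particular, a diagonal form whose entries are distinct squarefree monomials in independent variables is anisotropic.
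\item (Milnor) A Witt class over $L(t)$ whose second residues at all closed points of $\mbA^1_L$ vanish comes from $L$.
\end{itemize}

\begin{Lem} \label{lem:trap1}
Let $U \subset \mbG_m^r \times \mbA^s$ be a closed subvariety, let $x_1,\dots,x_r$ be the coordinates of $\mbG_m^r$, and set $\pi = \bigotimes_{i=1}^r \langle 1, x_i \rangle$, where $r \ge 1$.
Suppose that the following hold.
\begin{enumerate}
\item For every complete discrete valuation ring $\mcO \supset \mbC$ with fraction field $K$, the form $\pi$ is isotropic at every point of $U(K) \setminus U(\mcO)$.
\item The form $\pi$ is anisotropic at some point of $U(L)$, for some field $L \supset \mbC$.
\end{enumerate}
Then $U$ has a trap.
\end{Lem}

\begin{proof}
Let $\Omega \subset U(L)$ be the set of points at which $\pi$ is anisotropic.
It is non-empty and contains no $\mbC$-point.
Let $\varphi \colon \mbP^1_L \dashrightarrow U_L$ be a rational map.
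At a closed point where $\varphi$ is defined, the entries of $\varphi^*\pi$ are units.
At any other closed point, $\varphi^*\pi$ is hyperbolic over the completion by (1).
Hence the Witt class of $\varphi^*\pi$ comes from a class $\pi_0$ over $L$.
Take the first residue at an $L$-point $u$.
It shows that $\pi_0$ is the class of $\pi$ at $\varphi(u)$ if $\varphi$ is defined at $u$, and that $\pi_0 = 0$ otherwise.
Thus $\Omega$ is a trap.
\end{proof}

\begin{Lem} \label{lem:trap2}
Let $Z$ be a non-uniruled complex affine variety of positive dimension.
Let $P$ be a quadratic form in $s$ variables with coefficients in $\mbC[Z]$, which over $L = \mbC(Z)$ is anisotropic and represents $1$.
Then $U = (P = 1) \subset Z \times \mbA^s$ has a trap.
\end{Lem}

\begin{proof}
Let $\Omega \subset U(L)$ be the fiber over the generic point $\eta \in Z(L)$.
It is non-empty and contains no $\mbC$-point.
Suppose that $\varphi \colon \mbP^1_L \dashrightarrow U_L$ sends an $L$-point into $\Omega$.
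Its projection to $Z_L$ passes through $\eta$, so it is constant because $Z$ is not uniruled.
Thus $\varphi$ is a vector $v \in L(t)^s$ with $P(v) = 1$.
If $v$ had a pole at an $L$-point, its leading coefficient there would be an isotropic vector over $L$.
So $\Omega$ is a trap.
\end{proof}

\section{Quasi-smooth weighted hypersurfaces} \label{sec:qsm}

Let $x_0,\dots,x_{n+1}$ be the coordinates, with $\deg x_i = a_i$.
Quasi-smoothness means that the affine cone over $X$ is smooth outside the origin.
We work in the chart $x_0 = 1$.
Let $\mcP$ be the space of polynomials in $x_1,\dots,x_{n+1}$ of weighted degree at most $d$.
We take ``very general'' to mean that the coefficients of the equation of $X$ are algebraically independent over $\mbQ$.

\begin{Lem} \label{lem:generic}
Suppose that $a_{n+1} \le d$.
Let $F \in \mcP \otimes \mbC[\eps^{\pm 1}]$.
Then there is $R \in \mcP$ such that $(F + \eps R = 0) \subset \mbA^{n+1}_{\mbC((\eps))}$ is smooth and geometrically integral, and is geometrically retract rational if $X$ is retract rational.
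\end{Lem}

\begin{proof}
Choose the coefficients of $R$ algebraically independent over the field generated by the complex numbers occurring in $F$.
Then the coefficients of $F + \eps R$ are algebraically independent over $\mbQ$.
So some field isomorphism $\overline{\mbC((\eps))} \cong \mbC$ carries $F + \eps R$ to the affine equation of $X$.
That equation defines a smooth integral variety by Bertini's theorem, since $1, x_1,\dots,x_{n+1} \in \mcP$.
\end{proof}

The next lemma is well known (cf.\ \cite{Okorb}).

\begin{Lem} \label{lem:rational}
If $d \le a_n + a_{n+1}$, then $X$ is rational.
\end{Lem}

\begin{proof}
If $d < a_{n+1}$, then quasi-smoothness along the $x_{n+1}$-axis forces $X$ to be a linear cone.
If $a_{n+1} \le d < 2a_{n+1}$, then the affine equation has degree one in $x_{n+1}$.
In the remaining case $d = 2a_n = 2a_{n+1}$, and the same holds after a linear change of $x_n, x_{n+1}$.
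\end{proof}

\begin{Lem} \label{lem:num}
Suppose that $d > a_n + a_{n+1}$.
Then the following hold.
\begin{enumerate}
\item $2a_{n+1} \le d$.
\item If $1 \le j \le n$ and $a_{n+1-j} > d/3$, then $a_j + 2a_{n+1-j} \le d$.
\end{enumerate}
\end{Lem}

\begin{proof}
Every monomial of degree $d$ in $x_0,\dots,x_{n+1}$, except possibly $x_{n+1}^2$, has at least three factors.
Quasi-smoothness along the $x_{n+1}$-axis gives a monomial $x_{n+1}^m x_e$ of degree $d$, where $e = n+1$ is allowed.
This proves (1).

We prove (2).
Set $b = a_{n+1-j}$.
Let $J = \{n+1-j,\dots,n+1\}$ if $2a_{n+1} < d$, and $J = \{n+1-j,\dots,n\}$ if $2a_{n+1} = d$.
A product of two variables indexed by $J$ has degree less than $d$, and a product of three has degree greater than $d$.
So the coordinate subspace $\mbA^J$ lies in the cone over $X$.
The partial derivatives of the equation vanish simultaneously on $\mbA^J$ exactly at the origin, so at least $|J|$ of them are non-zero on $\mbA^J$.
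Hence there are at least $|J|$ indices $e$ for which some $x_i x_{i'} x_e$ with $i, i' \in J$ has degree $d$.
They satisfy $a_e \le d - 2b$.

If $2a_{n+1} < d$, this gives $j+1$ weights which are at most $d - 2b$.
If $2a_{n+1} = d$, then $a_i \le d/2 - 1$ for $i \in J$, so $a_e \ge 2$.
Together with $a_0 = 1$ we again have $j+1$ such weights.
In both cases $a_j \le d - 2b$.
\end{proof}

\begin{Rem} \label{rem:sharp}
If $d > a_n + a_{n+1}$, then Lemma \ref{lem:num} gives $a_j + a_{n+1-j} \le 2d/3$ for $1 \le j \le n$, and $a_0 + a_{n+1} < d$.
Summing these, we get $I_X < nd/3$.
So $X$ is rational whenever $I_X \ge nd/3$.
\end{Rem}

\section{Proof of Theorem \ref{thm1}} \label{sec:pf1}

The inequality $I_X \le a_{n+1}$ means $d \ge a_0 + \cdots + a_n$.
We set
\[
H = 1 + x_1^2 + x_2^2 - 2(x_1 + x_2 + x_1x_2), \qquad M = x_1 x_2 \cdots x_{n-2},
\]
choose a transcendental number $c \in \mbC$, and define
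\[
F = \begin{cases}
x_4^2 + x_1x_3^2 + x_2 + x_1x_2H, & n = 3, \\
x_5^2 + x_1x_4^2 + x_2x_3^2 + x_1x_2H, & n = 4, \\
x_{n+1}^2 + x_1x_n^2 + M \big( x_{n-1}^2 + c + \sum_{i=1}^{n-2} (x_i + x_i^{-1}) \big), & n \ge 5.
\end{cases}
\]
For $n = 4$ this is the example of \cite{HPT}.

We have $F \in \mcP$.
Indeed, Lemma \ref{lem:num} takes care of $x_{n+1}^2$, $x_1x_n^2$ and, when $n = 4$, of $x_2x_3^2$.
Moreover $\deg (x_1x_2H) = a_1 + 3a_2 \le d$ and $\deg (Mx_{n-1}^2) \le a_1 + \cdots + a_n < d$.

Set $r = \max\{2, n-2\}$ and $U = (F = 0) \subset \mbG_m^r \times \mbA^{n+1-r}$, and let $\pi$ be as in Lemma \ref{lem:trap1}.
We will use that, in a complete discretely valued field of residue characteristic $0$, adding to an element one of larger valuation multiplies it by a square.
We call this {\it absorbing} the second element into the first.

\begin{Lem} \label{lem:low}
If $n \le 4$, then $U$ is smooth and has a trap.
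\end{Lem}

\begin{proof}
With $u = 1 + x_1 - x_2$ we have $H = u^2 - 4x_1$.
So the conic $H = 0$ is smooth.
The curve $E = (1 + x_1H = 0)$ is given by $(x_1u)^2 = x_1(4x_1^2 - 1)$ with $x_1 \ne 0$.
It is smooth of genus one, and $x_1$ is not a square in $\mbC(E)$.
A singular point of $U$ would give a singular point of one of these two curves, so $U$ is smooth.

We verify (1) of Lemma \ref{lem:trap1}, writing $v$ for the valuation.
If $x_1, x_2$ are units, then another coordinate has a pole.
Absorbing $x_1x_2H$ into the corresponding term of $F$, we obtain a non-trivial zero of $\langle 1, x_1, x_2 \rangle$.
Otherwise, write $1, x_1, x_2$ in some order as $\alpha, \beta, \gamma$ with $v(\alpha) \le v(\beta) \le v(\gamma)$ and $v(\alpha) < v(\gamma)$.
We have
\[
H = (\alpha - \beta)^2 + \gamma(\gamma - 2\alpha - 2\beta).
\]
If $v(\alpha - \beta) = v(\alpha)$, then $H$ is a non-zero square, and $F = 0$ gives a non-trivial zero of $\pi$.
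If not, then $\beta/\alpha$ is a square and $\langle 1, x_1, x_2 \rangle$ is isotropic.

We verify (2).
Let $L$ be the function field of the conic $\langle 1, x_1, x_2(1 + x_1H) \rangle$ over $\mbC(x_1,x_2)$.
It gives an $L$-point of $U$, where we put $x_3 = 1$ if $n = 4$.
By Witt's theorem, the only non-zero Brauer class killed by $L$ is the quaternion class $(x_1, x_2(1 + x_1H))$.
This class is ramified along $E$, so it differs from the non-zero class $(x_1,x_2)$.
Thus $\pi$ is anisotropic over $L$.
\end{proof}

\begin{Lem} \label{lem:high}
If $n \ge 5$, then $U$ is smooth and has a trap.
\end{Lem}

\begin{proof}
The variety $U$ is the fiber over $-c$ of the function $F/M - c$, which is defined over $\mbQ$.
Since $c$ is transcendental, $U$ is smooth.

We verify (1) of Lemma \ref{lem:trap1}.
At a point of $U(K) \setminus U(\mcO)$, the value of $F$ is the sum of an element of $M\mcO$ and of the terms
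\[
x_{n+1}^2, \quad x_1x_n^2, \quad Mx_{n-1}^2, \quad M(x_i + x_i^{-1}) \ \text{ for $i \le r$ with $v(x_i) \ne 0$}.
\]
One of these terms has valuation less than $v(M)$.
This is clear if $v(x_i) \ne 0$ for some $i \le r$.
Otherwise $v(M) = 0$ and one of $x_{n-1}, x_n, x_{n+1}$ has a pole.
We absorb the element of $M\mcO$ into this term.
If $v(x_i) \ne 0$, then $M(x_i + x_i^{-1})$ is $M/x_i$ times a square.
The squarefree monomials $1, x_1, M, M/x_i$ are distinct because $r \ge 3$.
So we obtain a non-trivial zero of $\pi$.

We verify (2).
Take a valuation of $\mbC$ which is trivial on $\mbQ$ and negative on $c$, with residue field $\kappa$.
Let $L$ be the henselization of $\mbC(x_1,\dots,x_r)$ at its Gauss extension.
The residue field of $L$ is $\kappa(x_1,\dots,x_r)$, so $\pi$ is anisotropic over $L$.
The element $-c - \sum (x_i + x_i^{-1})$ is a square in $L$ by Hensel's lemma.
This gives an $L$-point of $U$ with $x_n = x_{n+1} = 0$.
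\end{proof}

\begin{proof}[Proof of \emph{Theorem \ref{thm1}}]
Take $R$ as in Lemma \ref{lem:generic}.
The scheme $(F + \eps R = 0) \subset \mbG_m^r \times \mbA^{n+1-r}$ is smooth over $\mbC[[\eps]]$, with special fiber $U$.
We conclude by Lemmas \ref{lem:low} and \ref{lem:high} and Proposition \ref{prop:sp}.
\end{proof}

\section{Proof of Theorem \ref{thm3}} \label{sec:pf3}

We set $k = 4g + 23$.
We will work under the following condition, which is used again in Section \ref{sec:pf2}.

\begin{Cond} \label{cond}
For some $b \le d/4$, the variables $x_1,\dots,x_{n+1}$ can be partitioned into the following groups, of which the last two may be empty.
\begin{enumerate}
\item A set of $k$ variables of degree at most $b$.
\item One variable $w$ of degree at most $d/2$.
\item A sequence $h_1,\dots,h_m$ with $\deg h_1 \le d/3$ and $\deg (h_{j-1}h_j^2) \le d$ for $2 \le j \le m$.
\item A set of variables $y$, each attached to some $h_j$ with $b + \deg (h_j y^2) \le d$, such that at most two are attached to the same $h_j$.
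\end{enumerate}
\end{Cond}

\begin{Prop} \label{prop:main}
If \emph{Condition \ref{cond}} holds, then $X$ is not retract rational.
\end{Prop}

\subsection{An anisotropic quadratic form}

For $c = 3$, the varieties in the next lemma are the Gushel--Mukai sixfolds, whose Hodge theory is studied in \cite{DK}.

\begin{Lem} \label{lem:NL}
Let $G = \Gr(2,c+2)$ with $c \in \{3,4\}$, and let $Q$ be a very general quadratic form in the Pl\"ucker coordinates.
Let $\gamma \colon Y \to G$ be the double cover $w^2 + Q = 0$.
Then every algebraic class in $H^{2c}(Y,\mbZ)$ lies in $\gamma^* H^{2c}(G,\mbZ)$.
\end{Lem}

\begin{proof}
Let $E$ be the total space of $\mcO_G(1)$, that is, the projective cone over $G$ minus its vertex.
It is smooth of dimension $2c+1$.
Up to completing the square, $Y$ is a general quadric section of $E$.
By the Lefschetz theorem for general hyperplane sections of smooth quasi-projective varieties \cite[Part II, 1.2]{GM}, the pair $(E,Y)$ is $2c$-connected.
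So $\gamma^*$ is an isomorphism in degrees less than $2c$, and it has torsion free cokernel in degree $2c$.
It is therefore enough to show that the anti-invariant part $H^- \subset H^{2c}(Y,\mbQ)$ contains no non-zero algebraic class.
Note that $H^-$ is the orthogonal complement of $\gamma^* H^{2c}(G,\mbQ)$, and that it consists of primitive classes.

We first show that the monodromy acts irreducibly on $H^-$.
See \cite[Chapters 3 and 4]{Voisin} for the general theory.
As $Q$ ranges over all quadratic forms, the total space of the varieties $Y$ is an affine bundle over $E$, so it has the cohomology of $G$.
By the global invariant cycle theorem, $H^-$ has no non-zero monodromy invariant vector.
The discriminant is irreducible, and its general member has one ordinary double point.
Hence the monodromy group is generated by reflections in vanishing cycles, which lie in $H^-$ and are conjugate up to sign.
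They span $H^-$, since their orthogonal complement consists of invariant vectors.
A non-zero invariant subspace is not orthogonal to all of them, so it contains one of them and hence all.

For very general $Q$, the algebraic classes span a monodromy invariant subspace.
If $H^-$ contained a non-zero one, then $H^-$ would be of type $(c,c)$.
Its intersection form would then be definite by the Hodge--Riemann relations.
We show that it is indefinite.

On the affine chart of $G$ consisting of $2 \times c$ matrices, the Pl\"ucker coordinates are $1$, the entries and the $2 \times 2$ minors.
Choose linear coordinates $u_0,\dots,u_3,v_1,\dots,v_{2c-4}$ such that $v = 0$ is the space of matrices
\[
\begin{pmatrix} u_0 & u_1 & u_2 \\ u_1 & u_2 & u_3 \end{pmatrix},
\]
with a zero column added if $c = 4$.
Let $C(u) = 0$ be a smooth cubic surface containing the twisted cubic defined by the minors of this matrix.
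Then $C$ is the restriction to $v = 0$ of some $\sum \lambda_i \Delta_i$, where the $\lambda_i$ are linear forms and the $\Delta_i$ are minors.

Take $Q_0 = \sum v_j^2 + \sum \lambda_i \Delta_i$.
The corresponding double cover has a semi-quasihomogeneous isolated singularity with principal part $w^2 + \sum v_j^2 + C(u)$.
Its Milnor lattice is that of $w^2 + \sum v_j^2 + \sum u_i^3$, which has signature $(14,2)$ up to sign by Brieskorn's formula \cite{Bri}.
The Milnor fiber embeds into a nearby smooth $Y$ and lies over a small ball in $G$.
So the Milnor lattice maps to $H^-$, preserving intersection numbers.
Thus $H^-$ is indefinite.
\end{proof}

\begin{Lem} \label{lem:core}
Let $Q$ be a very general quadratic form on $\bigwedge^2 \mbC^6$.
Set $K_0 = \mbC(p_1,\dots,p_4)$ and $\xi_0 = (1,p_1,\dots,p_4,0)$.
Then the quadratic form $w^2 + Q(\xi_0 \wedge v)$ in the variables $w$ and $v = (0,v_1,\dots,v_5)$ is anisotropic over $K_0$.
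\end{Lem}

\begin{proof}
Let $G = \Gr(2,6)$, and let $G' = \Gr(2,5) \subset G$ parametrize the lines in the hyperplane $\mbP^4 \subset \mbP^5$ where the last coordinate vanishes.
Let $Y \supset Y'$ be their double covers $w^2 + Q = 0$.
The blowup $\tilde{G}$ of $G$ along $G'$ parametrizes pairs consisting of a point of $\mbP^4$ and a line in $\mbP^5$ through it.
Its double cover $\tilde{Y} = Y \times_G \tilde{G}$ is the blowup of $Y$ along $Y'$.
The generic fiber of $\tilde{Y} \to \mbP^4$ is the projective quadric defined by our form.

The decomposition $H^8(\tilde{Y},\mbZ) = H^8(Y,\mbZ) \oplus H^6(Y',\mbZ)$ respects algebraic classes and is compatible with the one for $\tilde{G}$.
By Lemma \ref{lem:NL}, every algebraic class in $H^8(\tilde{Y},\mbZ)$ is a pullback from $\tilde{G}$.
So any two such classes have even intersection number on the eightfold $\tilde{Y}$.
The closure of a rational section of $\tilde{Y} \to \mbP^4$ would have intersection number $1$ with a general fiber.
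Hence there is no rational section.
\end{proof}

\subsection{Monomial relations}

Assume Condition \ref{cond}.
Set $r = g + 7$, and let $T$ be the torus with coordinates $t_1,\dots,t_r$.
We assign to each variable $x \ne w$ a {\it value} $\phi(x) \in \mbC[T]$, and we extend $\phi$ to polynomials in these variables.

The variables in group (1) receive the following $3r + 2 + g = k$ values:
\[
\begin{gathered}
t_j \ (1 \le j \le r); \qquad t_1t_2, \quad t_j/t_1 \ (3 \le j \le 6); \\
1/t_j \ (2 \le j \le r), \qquad t_jt_{j+1} \ (2 \le j \le r-1), \qquad t_j^2 \ (7 \le j \le r-1).
\end{gathered}
\]
We write $[\mu]$ for the variable in group (1) with value $\mu$.
We call the $[t_j]$ {\it base variables}.
We call $[t_1t_2]$ and the four $[t_j/t_1]$ {\it core variables}.

For group (3) we use the binary Gray code.
Note that $m < n \le 2^g$.
For $1 \le j \le m$, set $s_j = t_{7+\nu}$, where $2^{\nu}$ is the largest power of $2$ dividing $j$.
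Then $s_j \in \{t_7,\dots,t_{r-1}\}$, and the products $\sigma_j = s_1 \cdots s_j$ for $0 \le j \le m$ are distinct modulo squares.
We set $h_0 = [t_1t_2]$ and
\[
\phi(h_j) = s_j/\phi(h_{j-1}).
\]
Thus $\phi(h_j)$ equals $t_1t_2\sigma_j$ modulo squares.
The variables in group (4) receive the value $0$.

We list the variables other than $w$, the base variables and the core variables in the order
\[
[1/t_2],\ [t_2t_3],\ [1/t_3],\ [t_3t_4],\ \dots,\ [1/t_r],\quad [t_7^2],\dots,[t_{r-1}^2],\quad h_1,\dots,h_m,
\]
followed by group (4).
We denote this list by $x^{(1)},\dots,x^{(N)}$.

\begin{Lem} \label{lem:rel}
For $1 \le i \le N$ there are polynomials $A_i, B_i, C_i$ in the base variables, the core variables and $x^{(1)},\dots,x^{(i-1)}$ with the following properties, where $x = x^{(i)}$ and $\alpha_i = \phi(A_i)$.
\begin{enumerate}
\item $G_i := A_ix^2 - 2B_ix + C_i$ lies in $\mcP$.
\item $\phi(B_i) = \alpha_i \phi(x)$ and $\phi(C_i) = \alpha_i \phi(x)^2$.
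\item Set $A_0 = [t_2][t_4/t_1]$ and $\alpha_0 = \phi(A_0)$.
Then $\alpha_0,\dots,\alpha_N$ are Laurent monomials which are distinct modulo squares.
Modulo squares, none of them involves $t_r$, and none is a monomial in $t_3/t_1,\dots,t_6/t_1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Set $\mu_2 = t_3/t_1$, and $\mu_j = t_2$ for $j \ge 3$.
We use the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
x & A & B & C \\ \hline
{[1/t_j]} & [t_{j-1}t_j][t_j] & [t_{j-1}t_j] & [t_{j-1}] \\
{[t_jt_{j+1}]} & [\mu_j][1/t_j] & [\mu_j][t_{j+1}] & [\mu_j][t_j][t_{j+1}]^2 \\
{[t_j^2]} & [t_1][1/t_j] & [t_1][t_j] & [t_1][t_j]^3 \\
h_1 & h_0 & [s_1] & [s_1^2][1/t_2][t_3/t_1][1/t_3] \\
h_j \ (j \ge 2) & h_{j-1} & [s_j] & h_{j-2}[s_j^2][1/s_{j-1}] \\
y \text{ attached to } h_j & h_j[t_5] \text{ or } h_j[t_6] & 0 & 0
\end{array}
\]
In the last row, two variables attached to the same $h_j$ receive different choices of $A$.

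Each bracket has degree at most $b \le d/4$, and each $h_j$ has degree at most $d/2$.
Together with Condition \ref{cond} this gives (1).
Assertion (2) is read off from the table.
Modulo squares, $\alpha_0$ is $t_1t_2t_4$, and the first three rows give
\[
t_j \ (1 \le j < r); \qquad t_1t_2t_3, \quad t_2t_j \ (3 \le j < r); \qquad t_1t_j \ (7 \le j < r).
\]
The remaining rows give $t_1t_2\sigma_j$, $t_1t_2t_5\sigma_j$ and $t_1t_2t_6\sigma_j$, each at most once.
This proves (3).
\end{proof}

\subsection{The degeneration}

Let $\lambda$ be a general linear combination of $1$, $[t_3/t_1]$, the $[t_j]$ and the $[1/t_j]$.
Set $f = \phi(\lambda)$ and $Z = (f = 0) \subset T$.
By Bertini's theorem, $Z$ is smooth and irreducible.
The origin is an interior point of the Newton polytope of $f$.
For a general Laurent polynomial with a given full-dimensional support, the geometric genus of its zero locus is the number of interior lattice points of the Newton polytope \cite{Kho}.
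Hence $Z$ is not uniruled.

Take $Q$ as in Lemma \ref{lem:core}, and set
\[
\begin{split}
\rho &= (1, [t_3/t_1], [t_4/t_1], [t_5/t_1], [t_6/t_1], [t_2]), \\
\rho' &= ([t_1], [t_3], [t_4], [t_5], [t_6], [t_1t_2]).
\end{split}
\]
With $\omega_i = 3^{N+1-i}$ for $0 \le i \le N$, we define
\[
F = w^2 - 1 + \eps^{-2\omega_0} Q(\rho \wedge \rho') + \sum_{i=1}^N \eps^{-2\omega_i} G_i + \eps^{-2} A_0 \lambda^2 \in \mcP \otimes \mbC[\eps^{\pm 1}].
\]
Take $R$ as in Lemma \ref{lem:generic}.

On the open set where the base variables do not vanish, we introduce new coordinates $t_1,\dots,t_r$, $w$, $v_1,\dots,v_5$, $z_1,\dots,z_N$ over $\mbC((\eps))$ by
\[
\begin{gathered}
{[t_j]} = t_j, \qquad [t_1t_2] = t_1t_2 + \eps^{\omega_0}v_5, \qquad [t_j/t_1] = (t_j - \eps^{\omega_0}v_{j-2})/t_1, \\
x^{(i)} = \phi(x^{(i)}) + \eps^{\omega_i}z_i.
\end{gathered}
\]
We also adjoin a variable $z_0$ subject to $f = \eps z_0$.
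Put
\[
v = (0,v_1,\dots,v_5), \qquad \xi = (1, t_3/t_1,\dots,t_6/t_1, t_2).
\]
In these coordinates the terms of $F$ behave as follows.
\begin{itemize}
\item We have $\rho' - t_1\rho = \eps^{\omega_0}v$, so $\eps^{-2\omega_0}Q(\rho \wedge \rho') = Q(\xi \wedge v) + O(\eps)$.
\item Each variable in $A_i, B_i, C_i$ differs from its value by $O(\eps^{3\omega_i})$.
By Lemma \ref{lem:rel}.(2), $\eps^{-2\omega_i}G_i = \alpha_i z_i^2 + O(\eps)$.
\item We have $\lambda = \eps z_0 + O(\eps^3)$, so $\eps^{-2}A_0\lambda^2 = \alpha_0z_0^2 + O(\eps)$.
\end{itemize}
Thus $F + \eps R$ is represented by a regular function $\tilde{F}$ on $T \times \mbA^{N+7}$ over $\mbC[[\eps]]$ with $\tilde{F} \equiv P - 1 \pmod{\eps}$, where
\[
P = w^2 + Q(\xi \wedge v) + \sum_{i=0}^N \alpha_i z_i^2.
\]

\begin{Lem} \label{lem:aniso}
The form $P$ is anisotropic over $\mbC(Z)$.
\end{Lem}

\begin{proof}
Set $p_i = t_{i+2}/t_1$ for $1 \le i \le 4$, and
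\[
K_0 = \mbC(p_1,\dots,p_4), \qquad K = K_0((t_2))((t_1))((t_7)) \cdots ((t_{r-1})).
\]
We can write $f = \beta t_r + f' + \beta' t_r^{-1}$, where $\beta, \beta' \in \mbC^*$ and $f' \in \mbC(t_1,\dots,t_{r-1})$ has a pole along $t_{r-1} = 0$.
So $f'^2 - 4\beta\beta'$ is a square in $K$, and $\mbC(Z)$ embeds into $K$ over $\mbC(t_1,\dots,t_{r-1})$.
It is enough to show that $P$ is anisotropic over $K$.

The form $w^2 + Q(\xi \wedge v)$ is defined over $K_0[[t_2]]$.
Its reduction is the anisotropic form $P_1$ of Lemma \ref{lem:core}, so it is isometric to $P_1$.
By Lemma \ref{lem:rel}.(3), the form $P$ is therefore isometric over $K$ to the orthogonal sum of $P_1$ and of forms $\tau P_{\tau}$.
Here $\tau \ne 1$ runs over the squarefree monomials in $t_1, t_2, t_7,\dots,t_{r-1}$, and $P_{\tau}$ is a diagonal form whose entries are distinct squarefree monomials in $p_1,\dots,p_4$.
The forms $P_1$ and $P_{\tau}$ are all anisotropic over $K_0$.
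Repeated use of Springer's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of \emph{Proposition \ref{prop:main}}]
Let $\mcU = (f - \eps z_0 = \tilde{F} = 0) \subset T \times \mbA^{N+7}$ over $\mbC[[\eps]]$.
Its generic fiber is a dense open subset of $(F + \eps R = 0)$.
Its special fiber is $U = (P = 1) \subset Z \times \mbA^{N+7}$.
Along $U$ we have $df \ne 0$, and by Euler's formula $P$ has non-zero differential in the direction of $\mbA^{N+7}$.
So $\mcU$ is smooth over $\mbC[[\eps]]$.
The form $P$ represents $1$, so $U$ has a trap by Lemmas \ref{lem:trap2} and \ref{lem:aniso}.
We conclude by Proposition \ref{prop:sp} and Lemma \ref{lem:generic}.
\end{proof}

\begin{Rem} \label{rem:chain}
Suppose that $d > a_n + a_{n+1}$, and write $y_j = x_{n+1-j}$.
The variables of degree at most $d/4$ are $x_0,\dots,x_{l-1}$, and those of degree greater than $d/3$ are $y_0,\dots,y_{q-1}$.
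Consider a sequence of distinct variables which begins with any number of variables of degree at most $d/3$, and continues with consecutive pairs $x_j, y_j$, where $1 \le j < \min\{l,q\}$.
It satisfies Condition \ref{cond}.(3).
Indeed, by Lemma \ref{lem:num} we have $\deg (x_jy_j^2) \le d$, and $\deg (x x_j^2) \le d$ for every variable $x$.
\end{Rem}

\begin{proof}[Proof of \emph{Theorem \ref{thm3}}]
We have $q + k \le l - 2 \le n$.
Take $x_{q+1},\dots,x_{q+k}$ as group (1), take $w = x_{n+1}$, and let group (4) be empty.
Apart from the pairs $x_j, y_j$ with $1 \le j < q$, all remaining variables have degree at most $d/3$.
By Remark \ref{rem:chain} they can be arranged, together with these pairs, into group (3).
So Proposition \ref{prop:main} applies.
\end{proof}

\section{Proof of Theorem \ref{thm2}} \label{sec:pf2}

We keep the notation $k = 4g + 23$ and $y_j = x_{n+1-j}$.
By Theorem \ref{thm3} we may assume that
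\begin{equation} \label{eq:lq}
l \le q + k + 1.
\end{equation}

Suppose that we are in case (2).
Since the weights divide $d$ and $d > a_n + a_{n+1}$, we have $q \le 1$, so $l \le 4g + 25$.
Every weight greater than $d/4$ is at least $d/3$.
Hence
\[
I_X \ge \frac{n + 2 - l}{3}\,d - d \ge \frac{n - 4g - 26}{3}\,d,
\]
which contradicts the assumption.

Suppose that we are in case (1).
Set $\delta_i = a_i/d - 1/4$.
The assumption gives
\begin{equation} \label{eq:delta}
\sum_{i=0}^{n+1} \delta_i = \frac{I_X}{d} - \frac{n-2}{4} \le -\frac{2k+2}{4}.
\end{equation}
We have $\delta_i > -1/4$ for all $i$, and $\delta_i > 0$ for $i \ge l$.
The $q$ largest $\delta_i$ exceed $1/12$.
In particular \eqref{eq:delta} implies $l > 2k + 2$.
By \eqref{eq:lq}, the number $s = \min\{l,q\}$ is then greater than $k$.

We pair $x_{j+k-1}$ with $y_j$ for $1 \le j \le s - k$, and we set
\[
J = \{\, 1 \le j \le s - k \mid a_{j+k-1} + a_{n+1-j} \le d/2 \,\}.
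\]
A pair contributes more than $-1/6$ to $\sum \delta_i$, and it contributes a positive amount if $j \notin J$.
The unpaired variables include $l - s + k \le 2k + 1$ of degree at most $d/4$, and $q - s + k$ of degree greater than $d/3$.
Therefore
\[
\sum_{i=0}^{n+1} \delta_i \ge -\frac{2k+1}{4} + \frac{q - s + k}{12} - \frac{|J|}{6}.
\]
Comparing this with \eqref{eq:delta}, we get $2|J| \ge q - s + k + 3$.
So $J$ is non-empty, and $e = \max J$ satisfies
\begin{equation} \label{eq:count}
2(e - 1) \ge q - s + k.
\end{equation}

We now verify Condition \ref{cond}.
Take $x_e,\dots,x_{e+k-1}$ as group (1), with $b = a_{e+k-1}$, and take $w = x_{n+1}$.
Group (4) consists of the $q - s + k$ variables $y_j$ with $e \le j < e + k$ or $s \le j < q$.
What is left consists of the pairs $x_j, y_j$ with $1 \le j < e$ or $e + k \le j < s$, and of variables of degree at most $d/3$.
By Remark \ref{rem:chain} these can be arranged into group (3).

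By \eqref{eq:count} we can attach the variables of group (4) to $x_1,\dots,x_{e-1}$, at most two to each.
If $y_j$ is attached to $x_i$, then $i < e \le j$, and since $e \in J$ we have
\[
b + \deg (x_iy_j^2) \le 2a_{e+k-1} + 2a_{n+1-e} \le d.
\]
Thus Condition \ref{cond} holds, and Proposition \ref{prop:main} completes the proof. \qed

\section{Proof of Corollaries} \label{sec:pfcor}

\begin{proof}[Proof of \emph{Corollary \ref{cor1}}]
By adjunction $\mcO_X(-K_X) \cong \mcO_X(1)$, so $|-K_X| \ne \emptyset$ means that $a_0 = 1$.
Then $d = a_1 + \cdots + a_{n+1}$.
This is greater than $a_n + a_{n+1}$ and at least $a_1 + 3a_2$, so Theorem \ref{thm1} applies.
\end{proof}

\begin{proof}[Proof of \emph{Corollary \ref{cor2}}]
Since $I_X < n \le a_0 + \cdots + a_{n-1}$, we have $d > a_n + a_{n+1}$, and in particular $d \ge 3$.
The number $n/4 - 2g - 13$ is at least $I_X/3 > 0$.
Hence $I_X \le (n/4 - 2g - 13)d$, and Theorem \ref{thm2} applies.
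\end{proof}

\end{document}
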